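\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{oss}{Remark}[section]
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\gv}{\mathbf{g}}
\newcommand{\zv}{\boldsymbol{\zeta}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\allowdisplaybreaks

\begin{document}

\title{The nonlocal Cahn-Hilliard-Hele-Shaw system as the hydrodynamic limit of a lattice gas with few vacancies}
\author{Claude}
\date{Autonomous unpublished manuscript}
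\maketitle

\begin{abstract}\noindent
We derive the nonlocal Cahn-Hilliard-Hele-Shaw system with logarithmic potential, degenerate mobility and variable viscosity from a reversible particle system. Two species with a Kac interaction fill a periodic lattice except for a vanishing fraction of vacancies, and a particle can only jump to a neighboring vacancy. If the vacancies repel each other strongly, the empirical concentration converges to the unique weak solution of the system, and the total particle current converges to the incompressible Darcy velocity. This holds in every dimension $d\ge2$, on every time interval and for every measurable initial profile. The mobility is explicit. If the two species jump at different rates, the viscosity is the linear interpolation of the two inverse rates, and a cross term couples flow and diffusion. If the vacancies do not interact, we obtain, for continuous profiles, the same equations with a pressure-dependent permeability. This case includes a single vacancy.
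\end{abstract}

\section{Introduction}

Phase separation of two incompressible fluids in a Hele-Shaw cell or in a porous medium is often modeled by the system
\begin{align}
&\eta(\ph)\uu+\nabla p=\ph\,\nabla J*\ph,\qquad \dv\uu=0,\label{S1}\\
&\ph_t+\uu\cdot\nabla\ph=\dv(m(\ph)\nabla\mu),\qquad \mu=F'(\ph)-J*\ph,\label{S2}
\end{align}
which we pose in $Q_T=(0,T)\times\T^d$, with $\T^d=\R^d/\Z^d$ and $d\ge2$. The unknowns are the concentration difference $\ph\in[-1,1]$, the velocity $\uu$ and the pressure $p$. The data are the viscosity $\eta$, a mobility $m$ vanishing at $\pm1$, an even kernel $J$, and the mixing entropy
$$F(s)=\tfrac12\big((1+s)\log(1+s)+(1-s)\log(1-s)\big).$$
The temperature has been absorbed into $J$. The force in \eqref{S1} differs from the Korteweg force $\mu\nabla\ph$ by a gradient.

The local version of this model is due to Lee, Lowengrub and Goodman \cite{LLG}. The nonlocal one was analyzed in \cite{DPG,DPGG} for constant viscosity and mobility. Cavaterra, Frigeri and Grasselli \cite{CFG} treated variable viscosity and degenerate mobility. They obtained global weak and strong solutions, as well as a weak-strong uniqueness result which is conditional when $d=3$.

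A main argument for the nonlocal model is its microscopic origin. When $\uu=\mathbf 0$ and $m(s)=1-s^2$, equation \eqref{S2} is the hydrodynamic limit of Kawasaki dynamics with a Kac potential, by a theorem of Giacomin and Lebowitz \cite{GL}. As far as we know, the coupled system has no such foundation. Its derivations start from other continuum models (see \cite{LLG,DGL,CJW}). A hint was given by Giacomin, Lebowitz and Marra \cite{GLM}. They derived the equations of a mixture of two species at a positive density of vacancies, and observed that with very few vacancies the problem resembles phase separation in an incompressible medium (cf. \cite{EP,OE}).

In this paper we prove a limit theorem in that regime. A lattice with $N^d$ sites is filled with particles of spin $\pm1$, except for $o(N^d)$ vacancies. Particles move by jumping to neighboring vacancies. Our main result, Theorem \ref{main}, contains the following three statements.

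\begin{enumerate}
\item Suppose that the vacancies repel each other through a strong mean-field potential, and that the basic jump rate is $1/\eta$, evaluated at the local concentration. Here $\eta$ is any positive Lipschitz function. Then the limit is exactly \eqref{S1}-\eqref{S2}, the velocity $\uu$ is the limit of the total particle current, and
\begin{equation}\label{mob}
m(s)=\mathfrak f_d\,\frac{1-s^2}{\eta(s)},\qquad \mathfrak f_d=\frac{2-R_d}{2+R_d}.
\end{equation}
The number $R_d$ is the effective resistance of $\Z^d$ between $e_1$ and $-e_1$. Thus $\mathfrak f_d$ is the classical correlation factor of vacancy diffusion, and $\mathfrak f_2=1/(\pi-1)$ (cf. \cite{BH}).

\item Suppose instead that the two species jump at constant rates $1/\nu_+$ and $1/\nu_-$. Put $\nu(s)=\nu_+\frac{1+s}2+\nu_-\frac{1-s}2$ and $\nu'=\frac{\nu_+-\nu_-}2$. Then the limit is
\begin{equation}\label{cross}
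\begin{aligned}
&\nu(\ph)\uu+\nu'\mathbf q+\nabla p=\ph\,\nabla J*\ph,&&\dv\uu=0,\\
&\ph_t+\uu\cdot\nabla\ph+\dv\mathbf q=0,&&\mathbf q=-m(\ph)(\nabla\mu+\nu'\uu),
\end{aligned}
\end{equation}
where $m(s)$ is Lipschitz and comparable to $1-s^2$. The linear viscosity law postulated in \cite{CFG} therefore comes out of the dynamics, together with a cross term.

\item If the vacancies do not interact, as in \cite{GLM}, the same equations hold with all fluxes multiplied by the normalized vacancy density, which equals $e^{-p}$. A single vacancy is allowed.
\end{enumerate}

The model is of non-gradient type. The method of Varadhan and Quastel for such models \cite{V,Q,KL} works at a positive density of vacancies and leads to parabolic equations. Here the density tends to zero, and the pressure equation is elliptic. We therefore observe the configuration from a typical vacancy. The rescaled logarithmic gradient of its law converges to a closed form, which we identify by adapting Varadhan's classification of closed forms. The cost of rearranging particles is measured by the moves of the fifteen puzzle, as in \cite{MR}. The repulsion turns into a pressure gradient by a commutator estimate of the kind used for quasi-neutral limits \cite{RS}.

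Section \ref{sec:not} collects the tools. The transport coefficients are constructed in Section \ref{sec:ons}. Section \ref{sec:hydro} contains the main theorem and its proof. That proof needs uniqueness of weak solutions with variable viscosity, which is established in Section \ref{sec:uni}. Section \ref{sec:rem} lists what remains open, and two computations are deferred to the appendix.

\section{Notation and useful results}\label{sec:not}

We write $\|\cdot\|_q$ for the norm of $L^q(\T^d)$. Positive constants $c,C$ may change from line to line and never depend on $N$. For $s=\pm1$ we set $\rho_s=(1+s\ph)/2$. For a pair $\lambda=(\lambda_+,\lambda_-)\in(\R^d)^2$ we set $\bar\lambda=\sum_s\rho_s\lambda_s$.

The letter $e$ ranges over the $2d$ unit vectors of $\Z^d$. A \emph{word} $\gamma$ is a finite sequence of such vectors, and $|\gamma|$ is its length. Suppose that one site, the \emph{hole}, is distinguished. To \emph{execute} $\gamma$ is to move the hole along the steps of $\gamma$, exchanging it each time with the content of the next site. The word is \emph{closed} if its steps add up to zero.

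By Wilson's theorem \cite{W}, the closed words which keep the hole in the cube $\{0,1,2\}^d$, $d\ge2$, realize all even permutations of the other sites of this cube. We need a quantitative consequence.

\begin{lem}\label{cycle}
Let the hole and three other distinct sites lie in a cube $\Lambda$ of side $\ell\ge3$. Each cyclic permutation of these three sites is realized by a closed word of length at most $C\ell$ which stays in $\Lambda$ and restores the content of all other sites.
\end{lem}

\begin{proof}
Mark the contents of the three sites. Inside a cube of side $3$, Wilson's theorem allows us to bring the hole and up to three marked contents to any distinct positions in a bounded number of moves. Start with such a cube around the hole, and slide it within $\Lambda$ by at most $C\ell$ unit steps, so that it meets the three sites. Before each step, put the hole and the marked contents already collected in the intersection of the old cube and the new one, which has at least six sites. At the end, permute the marked contents cyclically inside the last cube. Then retrace all the previous moves.
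\end{proof}

The next inequality follows from the spectral gap of random transpositions \cite{DS}. Here $U^{z,z'}$ is $U$ composed with the exchange of the spins at $z$ and $z'$.

\begin{prop}\label{gap}
Under the uniform law on the elements of $\{\pm1\}^S$ with a given number of plus signs, $S$ being a finite set,
$\operatorname{Var}U\le|S|^{-1}\sum_{z,z'\in S}\E(U^{z,z'}-U)^2$.
\end{prop}

We also recall some classical estimates (see \cite[Chap.~8]{GT}, \cite{Me}, \cite[Chap.~7]{GM} and \cite[Chap.~III]{LSU}).

\begin{prop}\label{pde}
Let $a$ be measurable, $c\le a\le C$, and let $y\in H^1(\T^d)$ solve $\dv(a\nabla y)=\dv\mathbf H$.
\begin{description}
\item[(i)] There is $\alpha\in(0,1)$ such that $\int_{B_R}|\nabla y|^2\le C\|\mathbf H\|_\infty^2R^{d-2+2\alpha}$ for every ball of radius $R\le1/2$ (De Giorgi's theorem and Caccioppoli's inequality).
\item[(ii)] $\|\nabla y\|_q\le C\|\mathbf H\|_q$ for all $q$ in a neighborhood of $2$ (Meyers).
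\item[(iii)] For $2<r<\infty$, the $L^r$ mean of $\nabla y$ on $B_R$ is bounded by a constant times the sum of $\|\mathbf H\|_\infty$ and its $L^2$ mean on $B_{2R}$. The constant also depends on $r$ and on a modulus of continuity of $a$ rescaled to the unit ball.
\item[(iv)] If $y\ge0$ and $|\mathbf H|\le Cy$, then $\sup y\le C\inf y$ (Harnack).
\end{description}
Moreover, let $O(R)$ be the $L^2$ mean oscillation, on $(t-R^2,t)\times B_R(x)$, of a weak solution of $y_t=\dv(a(t,x)\nabla y)$ in that cylinder. Then $O(\theta R)\le C\theta^\alpha O(R)$ for $0<\theta<1$.
\end{prop}

\section{The Onsager matrix}\label{sec:ons}

In this section $\ph\in[-1,1]$ is a number. An \emph{environment} is an element $\xi$ of $\{\pm1\}^{\Z^d\setminus\{0\}}$, extended by $\xi(0)=0$. We write $\E=\E_\ph$ for the expectation under which the spins are independent with mean $\ph$. Let $T_\gamma\xi$ be obtained by executing $\gamma$ and moving the origin to the new position of the hole. This map preserves the product measure.

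A \emph{form} is a family $\omega=(\omega_e)_e$ of square integrable functions of $\xi$. Given $\nu_\pm>0$, we use the scalar product
$$(\omega,\omega')_\ph=\frac12\sum_e\E\big[\omega_e\,\omega'_e/\nu_{\xi(e)}\big].$$
For $\gamma=(e^1,\dots,e^k)$ set $\omega_\gamma=\sum_i\omega_{e^i}\circ T_{(e^1,\dots,e^{i-1})}$. The form is \emph{closed} if, for each closed word $\gamma$, we have $\omega_\gamma=0$ almost surely on $\{T_\gamma\xi=\xi\}$.

There are two basic examples. A function $h$ on $\{-1,0,1\}^{\Z^d}$ is \emph{local} if it depends on finitely many sites. Let $\tau_x$ be the shift, $(\tau_x\sigma)(z)=\sigma(x+z)$. For $h$ local and $\lambda\in(\R^d)^2$, define
$$(dh)_e(\xi)=\sum_{x\in\Z^d}\big[h(\tau_x\xi^{0,e})-h(\tau_x\xi)\big],\qquad a^\lambda_e(\xi)=\lambda_{\xi(e)}\cdot e.$$
Let $\mathcal E_\ph$ be the closure of the space of the forms $dh$. For each $e$ fix a unit vector $e'\perp e$, and put $\gamma_e=(-e,e',e,e,-e')$. This word moves both the hole and the particle at $-e$ by $e$.

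\begin{thm}\label{closed}
Every closed form belongs to $a^\lambda+\mathcal E_\ph$ for some $\lambda$. Moreover, every $\omega\in a^\lambda+\mathcal E_\ph$ satisfies
\begin{equation}\label{periods}
\E\,\omega_e=\bar\lambda\cdot e,\qquad
\E\big[\one_{\{\xi(-e)=s\}}\,\omega_{\gamma_e}\big]=\rho_s(2\bar\lambda-\lambda_s)\cdot e.
\end{equation}
\end{thm}

Let $\hat a^\lambda$ be the projection of $a^\lambda$ on the orthogonal complement of $\mathcal E_\ph$. By the symmetries of the lattice, there is a symmetric $2\times2$ matrix $L(\ph)$ such that
\begin{equation}\label{defL}
(\hat a^\lambda,a^{\lambda'})_\ph=\sum_{s,s'}L_{ss'}(\ph)\,\lambda_s\cdot\lambda'_{s'}.
\end{equation}

\begin{prop}\label{propL}
The matrix $L$ is a Lipschitz function of $\ph\in[-1,1]$, and
\begin{equation}\label{boundsL}
c\operatorname{diag}(\rho_s)\le L\le\operatorname{diag}(\rho_s/\nu_s),\qquad
\sum_{s'}L_{ss'}\nu_{s'}=\rho_s,\qquad 0\le L_{ss'}\le C\rho_s .
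\end{equation}
If $\nu_\pm=1$, then $L_{ss'}=\rho_s\rho_{s'}+ss'\,\mathfrak f_d\,\rho_+\rho_-$.
\end{prop}

The identity in \eqref{boundsL} is the sum rule known for random alloys from the work of Moleko and Allnatt \cite{MA}.

\subsection{Proof of Theorem \ref{closed}}

We begin with \eqref{periods}. For $\omega=a^\lambda$ the first identity is clear. In the second, the first step of $\gamma_e$ contributes $-\lambda_s\cdot e$. The other four steps move four different particles and contribute $2\bar\lambda\cdot e$ on average.

For $\omega=dh$ we have $\omega_\gamma=\sum_x[h(\tau_x\xi')-h(\tau_x\xi)]$, where $\xi'$ is the result of executing $\gamma$ without moving the origin. Take $\gamma=(e)$, or take $\gamma=\gamma_e$ and condition on $\xi(-e)=s$. In both cases the law of $\xi'$ is the translate by $e$ of the law of $\xi$. Hence the mean of $\omega_\gamma$ is $\sum_x(G(x-e)-G(x))$, where $G(x)$ is the mean of $h(\tau_x\xi)$. This sum vanishes because $G$ is constant outside a finite set. By continuity \eqref{periods} follows.

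Now let $\omega$ be closed. The word $(e,-e)$ gives $\omega_{-e}\circ T_e=-\omega_e$, which settles the case $\ph=\pm1$. Assume $|\ph|<1$. In this proof $\|\cdot\|$ is the $L^2$ norm for the product measure, and constants may depend on $\omega$ and $\ph$.

\medskip
\textbf{Step 1.} Let $\Lambda\subset\Lambda'$ be the centered cubes of radii $\ell$ and $2\ell$. Consider the graph of the configurations of $\Lambda'$ with one hole. To the step $e$ of a hole at $x$ attach the conditional expectation, given the spins of $\Lambda'$, of $\omega_e$ centered at $x$. These numbers add up to zero along every cycle of the graph. So they are the increments of a function $U(x,\cdot)$ of the position $x$ of the hole and of the spins in $\Lambda'\setminus\{x\}$. Executing a word $\gamma$ inside $\Lambda'$ changes $U$ by at most $C|\gamma|$ in norm.

Given three sites $z,z',z''$, the exchange of the spins at $z$ and $z'$ either does nothing or has the same effect as one of the two cyclic permutations. This is because there are only two spin values. Lemma \ref{cycle} therefore gives
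\begin{equation}\label{swap}
\|U(x,\cdot)^{z,z'}-U(x,\cdot)\|\le C\operatorname{diam}\{x,z,z'\}.
\end{equation}
Fix $o\in\Lambda'\setminus\Lambda$. Subtracting from $U$ a function of the number of plus signs, we may assume that $U(o,\cdot)$ has mean zero given this number. Proposition \ref{gap} and \eqref{swap} then yield $\|U(x,\cdot)\|\le C\ell^{1+d/2}$, first for $x=o$ and then for all $x$.

Define a local function $h$ of the configuration in $\Lambda$ as follows. If there is exactly one zero, at $y$, let $h=\E[U(y,\cdot)\,|\,\sigma_{\Lambda\setminus y}]$. If there is none, let $h=\E[U(o,\cdot)\,|\,\sigma_\Lambda]$. Otherwise let $h=0$.

The sum defining $(dh)_e$ runs over the translates of $\Lambda$. A translate containing both $0$ and $e$ contributes the conditional expectation of $\omega_e$ given its spins. After division by $|\Lambda|$, these terms add up to $\omega_e+o(1)$ in norm as $\ell\to\infty$. A translate containing neither site contributes nothing. There remain $O(\ell^{d-1})$ terms in which the hole enters or leaves the cube.

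\medskip
\textbf{Step 2.} Let the hole enter $\Lambda$ from $x\notin\Lambda$ to $y=x+e\in\Lambda$. The increment of $h$ is
$$B_y=\E[U(y,\cdot)\,|\,\sigma_{\Lambda\setminus y}]-\E[U(o,\cdot)\,|\,\sigma_\Lambda].$$
We claim that $\|B_y\|\le C\ell$. Since $d\ge2$, a self-avoiding path of length at most $C\ell$ joins $o$ to $x$ in $\Lambda'\setminus\Lambda$. If $\omega^{(i)}$ denotes $\omega$ evaluated at the $i$-th step of this path, then
\begin{equation}\label{path}
\E[U(x,\cdot)\,|\,\sigma_\Lambda]-\E[U(o,\cdot)\,|\,\sigma_\Lambda]=\sum_i\E[\omega^{(i)}\,|\,\sigma_\Lambda].
\end{equation}
The right side has norm at most $C\ell$. One more step shows that $\E[U(x,\cdot)\,|\,\sigma_\Lambda]$ is within $C$ of $\E[U(y,\cdot)\,|\,\sigma_{\Lambda\setminus y},\sigma(x)=s]$, evaluated at $s=\sigma(y)$. The latter differs from the first term of $B_y$ by a bounded multiple of
$$\E\big[U(y,\cdot)(\sigma(x)-\ph)\,\big|\,\sigma_{\Lambda\setminus y}\big].$$
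By \eqref{swap}, replacing $\sigma(x)$ here by the average of $\sigma$ over $\Lambda'\setminus\Lambda$ costs at most $C\ell$. After this replacement the norm is at most $C\ell^{-d/2}\|U(y,\cdot)\|\le C\ell$. The claim follows.

So the sum of the entrance terms in $(dh)_e/|\Lambda|$ is bounded in norm. Let $\beta_e$ be a weak limit. It depends only on the spins in the half-space $\{z\cdot e\ge1\}$.

\medskip
\textbf{Step 3.} Fix $z,z'\neq e$ in this half-space. For all but $O(\ell^{d-2})$ entrance terms, the sites $x+z$ and $x+z'$ lie in $\Lambda$. Their exchange then commutes with the conditional expectations above. By \eqref{swap}, it changes $U(x,\cdot)$ and $U(y,\cdot)$ by $O(1)$. It changes $\omega^{(i)}$ by an amount which tends to zero with the distance from $x$ to the $i$-th point of the path, because $\omega$ is an $L^2$ limit of local functions. By \eqref{path}, it changes $B_y$ by $o(\ell)$, uniformly in $y$.

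Hence $\beta_e^{z,z'}=\beta_e$. By the Hewitt-Savage law, $\beta_e$ is a function of $\xi(e)$ alone. An exit is an entrance run backwards, so the exit terms converge weakly to $-\beta_{-e}\circ T_e$, again a function of $\xi(e)$. The sum of the two limits is odd in $e$, so it equals $-a^\lambda_e$ for some $\lambda$. Thus $\omega-a^\lambda$ is a weak limit of forms $dh/|\Lambda|$, and it belongs to $\mathcal E_\ph$. \qed

\subsection{Proof of Proposition \ref{propL}}

By \eqref{periods} and the Cauchy-Schwarz inequality,
\begin{equation}\label{coerc}
\sum_s\rho_s|\lambda_s|^2\le C(\omega,\omega)_\ph\qquad\text{for all }\omega\in a^\lambda+\mathcal E_\ph .
\end{equation}
This is the lower bound on $L$. The upper bound holds because a projection does not increase the norm.

If $\lambda_s=\nu_sq$ with $q\in\R^d$, then $(a^\lambda,dh)_\ph=\frac12\sum_e(q\cdot e)\,\E(dh)_e=0$. Hence $\hat a^\lambda=a^\lambda$, and \eqref{defL} equals $q\cdot\overline{\lambda'}$. This is the sum rule. Together with $0\le L_{ss}\le\rho_s/\nu_s$ it gives the last bound in \eqref{boundsL}.

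We turn to the Lipschitz continuity. Fix $\lambda$ with $|\lambda|\le1$, and let $Q(\rho_+)=(\hat a^\lambda,\hat a^\lambda)_\ph$. Write $\lambda_s=\nu_sq+\lambda'_s$ with $\lambda'_+=0$. The first part gives a bounded form, and the second a form of squared norm at most $C\rho_-$. Therefore
$$\E\big[(\hat a^\lambda_e)^2\one_{\{\xi(e)=-1\}}\big]\le C\rho_-.$$
Sample $\xi'$ with density $\rho_++\delta$ of plus signs, and turn each plus into a minus independently, so as to obtain $\xi$ with density $\rho_+$. This operation commutes with the moves. So for each local $h$ there is a local $h'$ with $\E[dh(\xi)\,|\,\xi']=dh'(\xi')$. By Jensen's inequality,
$$Q(\rho_++\delta)\le\frac12\sum_e\E\big[(a^\lambda_e(\xi')+(dh)_e(\xi))^2/\nu_{\xi'(e)}\big].$$
Let $dh$ tend to $\hat a^\lambda-a^\lambda$. The event $\xi'(e)=\xi(e)$ contributes at most $Q(\rho_+)$. Given $\xi$, its complement has probability $\delta\one_{\{\xi(e)=-1\}}/\rho_-$, so it contributes at most $C\delta$. Exchanging the roles of the two signs gives the reverse inequality. Thus $Q$ is Lipschitz, and so is $L$ by polarization.

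The case $\nu_\pm=1$ is computed in Subsection \ref{app:f}. \qed

\section{The hydrodynamic limit}\label{sec:hydro}

A \emph{configuration} is a map $\sigma:(\Z/N\Z)^d\to\{-1,0,1\}$ with exactly $n=n_N$ zeros, called vacancies. We associate with it the measures
$$\ph^\sigma=N^{-d}\sum_x\sigma(x)\delta_{x/N},\qquad v^\sigma=n^{-1}\sum_{X:\,\sigma(X)=0}\delta_{X/N},$$
and the energy $H=H_J+H_K$, where
$$H_J=-\frac{N^d}2\iint J(x-y)\,d\ph^\sigma d\ph^\sigma,\qquad H_K=\frac{\kappa n}2\iint K(x-y)\,dv^\sigma dv^\sigma .$$
Here $\kappa=\kappa_N\ge0$, and $K\in C^3(\T^d)$ has Fourier coefficients $\hat K(0)=0$ and $\hat K(k)=|k|^{-d-4}$ for $k\ne0$.

For a pair $(\sigma,X)$ with $\sigma(X)=0$, set $T_e(\sigma,X)=(\sigma^{X,X+e},X+e)$, $\nabla_eG=G\circ T_e-G$ and $\xi=\tau_X\sigma$. The maps $T_\gamma$ are defined by composition. Each vacancy $X$ performs the move $T_e$ at the rate
\begin{equation}\label{rates}
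\frac{N^{d+2}}n\,c_e\,r_e,\qquad c_e=\frac1{\nu_{\xi(e)}\,\eta(\bar\sigma_e)},\qquad r_e=\exp\big(-\tfrac12\nabla_eH\big).
\end{equation}
Here $\bar\sigma_e$ is the average of $\sigma$ over the sites within distance $\ell_N$ of $X+e/2$. The exchange of two vacancies has no effect, and we put $\nu_0=1$. Since $c_{-e}\circ T_e=c_e$, the process $\sigma_t$ is reversible for the Gibbs weight $e^{-H}$. The prefactor makes a typical particle jump about $N^2$ times per unit time. We denote the law of the process by $\mathbb P_N$.

We make the following assumptions.
\begin{description}
\item[(H1)] $\nu_\pm>0$, the function $\eta$ is positive and Lipschitz on $[-1,1]$, $\ell_N\to\infty$ and $\ell_N/N\to0$.
\item[(H2)] $J\in C^2(\T^d)$ is even.
\item[(H3)] One of the following holds:
\begin{description}
\item[(R)] (repelling vacancies) $\kappa\to\infty$ and $\kappa\le n\le\kappa^{-2(d+1)}N^d$;
\item[(F)] (free vacancies) $\kappa=0$ and $1\le n=o(N^d)$.
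\end{description}
\item[(H4)] $\ph^{\sigma_0}$ converges weakly, in probability, to a measurable function $\ph_0:\T^d\to[-1,1]$. In case (F), $\ph_0$ is continuous.
\end{description}
For example, (R) holds for $n=\lfloor N^{d/2}\rfloor$ and $\kappa=\log N$. No local equilibrium is assumed at time zero.

\begin{defn}\label{weak}
A weak solution is a pair $\ph,p\in L^2(0,T;H^1(\T^d))$ with $\ph\in C([0,T];L^2(\T^d))$, $|\ph|\le1$ and $\ph(0)=\ph_0$, such that for $s=\pm1$
\begin{equation}\label{limit}
\partial_t\rho_s+\dv\jj_s=0,\qquad
\jj_s=\frac v{\eta(\ph)}\sum_{s'}L_{ss'}(\ph)\Big(s'\gv-\nabla p-\frac{\nabla\rho_{s'}}{\rho_{s'}}\Big)
\end{equation}
in the sense of distributions. Here $\gv=\nabla J*\ph$, and terms with $\rho_{s'}=0$ are omitted. In case (R), $v=1$ and $\int p\,dx=0$. In case (F), $p$ is bounded, $v=e^{-p}$ and $\int v\,dx=1$.
\end{defn}

By \eqref{boundsL}, $\jj_s\in L^2(Q_T)$. Its microscopic counterpart is the following. For a continuous vector field $\zv$, let $W_s^N(\zv)$ be the sum of
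$N^{-d-1}(y-x)\cdot\zv\big(t,\frac{x+y}{2N}\big)$
over all jumps $x\to y$ made by particles of spin $s$ at times $t\le T$.

\begin{thm}\label{main}
Let $d\ge2$ and $T>0$, and assume \textbf{(H1)}-\textbf{(H4)}. There is a unique weak solution $[\ph,p]$. For every $\zeta\in C(\T^d)$, every $\zv\in C(\overline{Q_T})^d$ and $s=\pm1$,
$$\sup_{t\le T}\Big|\int\zeta\,d\ph^{\sigma_t}-\int\zeta\,\ph(t)\,dx\Big|\to0,\qquad
W^N_s(\zv)\to\int_{Q_T}\jj_s\cdot\zv$$
in probability as $N\to\infty$.
\end{thm}

\begin{oss}
Consider case (R), and put $\uu=\jj_++\jj_-$ and $\mathbf q=\jj_+-\jj_--\ph\uu$. Then $\dv\uu=0$. If $\nu_\pm=1$, the formula for $L$ in Proposition \ref{propL} turns \eqref{limit} into \eqref{S1}-\eqref{mob}. If $\eta=1$, apply $L^{-1}$ to $(\jj_+,\jj_-)$, and take the scalar product with $(\rho_+,\rho_-)$ and with $(\frac12,-\frac12)$. The sum rule gives \eqref{cross}, with $m=4\det L/\sum_{s,s'}L_{ss'}$.
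\end{oss}

The strategy is to condition the process on an event which makes its macroscopic limit deterministic. After that, only expectations have to be computed. Fix a metric for the weak topology on measures of total variation at most one.

\begin{prop}\label{key}
Let $\ph$ be a weakly continuous path with $|\ph|\le1$ and $\ph(0)=\ph_0$. Along some sequence $N\to\infty$, let $\mathcal A_N$ be events with $\mathbb P_N(\mathcal A_N)\ge1/N$ on which $\sup_t\operatorname{dist}(\ph^{\sigma_t},\ph(t))\le\delta_N$, where $\delta_N\to0$. Then there is $p$ such that $[\ph,p]$ is a weak solution. Along a subsequence, $\mathbb E_N[W_s^N(\zv)\,|\,\mathcal A_N]\to\int_{Q_T}\jj_s\cdot\zv$.
\end{prop}

This proposition is proved in Subsections \ref{ss:apriori}-\ref{ss:ident}, where we pass to subsequences without further mention. Let $\tilde{\mathbb E}$ be the expectation given $\mathcal A_N$. Let $f_t$ be the density, with respect to the uniform measure, of the conditional law of $\sigma_t$. The uniform average over all pairs $(\sigma,X)$ is denoted by $\langle\cdot\rangle$; it is invariant under each $T_e$. Finally,
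$$\av G=\int_0^T\langle f_t\,G\rangle\,dt=\tilde{\mathbb E}\int_0^T\frac1n\sum_{X:\,\sigma_t(X)=0}G(t,\sigma_t,X)\,dt .$$

\subsection{A priori estimates}\label{ss:apriori}

Let $\mathbb P^0_N$ be the law of the stationary reversible process with $J=0$, and let $\mathcal L^0$ be its generator. Its invariant measure has a density $\mathfrak g$ proportional to $e^{-H_K}$. Since $\kappa n\le N^d$, this measure gives weight at least $e^{-CN^d}$ to every configuration.

The total jump rate is at most $CN^{d+2}$, and the rates of the two processes have ratio $\varrho=1+O(1/N)$. The square of the Girsanov factor is the Girsanov factor for the ratio $\varrho^2$, multiplied by the exponential of the time integral of $\sum(\text{rate})(\varrho-1)^2\le CN^d$. Therefore
\begin{equation}\label{gir}
\mathbb E^0_N\big[(d\mathbb P_N/d\mathbb P^0_N)^2\big]\le e^{CN^d}.
\end{equation}

\begin{lem}\label{tight}
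The laws of $(\ph^{\sigma_t})_{t\le T}$ are tight in the Skorokhod space. Their limit points are carried by weakly continuous paths with $|\ph|\le1$ and $\ph(0)=\ph_0$.
\end{lem}

\begin{proof}
Let $Y_t=\int\zeta\,d\ph^{\sigma_t}$ with $\zeta$ smooth. Under $\mathbb P^0_N$, let $M$ and $\hat M$ be the Dynkin martingales of $Y$ for the process and for its time reversal. As in \cite{LZ}, reversibility gives
$$2(Y_t-Y_{t'})=M_t-M_{t'}-(\hat M_{T-t'}-\hat M_{T-t})$$
outside the jump times. The martingales have jumps $O(N^{-d-1})$, at a total rate $O(N^{d+2})$. Doob's inequality for the exponential martingale with parameter $\theta N^d$ shows that they oscillate by more than $2\eps$ on a given interval of length $\delta$ with probability at most $2\exp(-N^d(\theta\eps-C\theta^2\delta))$. Choose $\theta$ large and then $\delta$ small. By \eqref{gir} and the Cauchy-Schwarz inequality, $\mathbb P_N(\sup_{|t-t'|\le\delta}|Y_t-Y_{t'}|>4\eps)\to0$. The remaining assertions follow from $|\sigma|\le1$ and \textbf{(H4)}.
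\end{proof}

Define
$$\mathbf P_N=\kappa\,(\nabla K*v^\sigma)(X/N),\qquad D(\sigma)=\sum_k|k|^2\hat K(k)\,|\hat v^\sigma(k)|^2 .$$

\begin{lem}\label{apriori}
We have
\begin{equation}\label{fisher}
N^2\sum_e\int_0^T\big\langle(\nabla_e\sqrt{f_t})^2\big\rangle\,dt+\kappa\av D+\av{|\mathbf P_N|^2}\le C .
\end{equation}
For every bounded $G$ and every word $\gamma$,
\begin{align}
\Big|N\int_0^T\langle G\,\nabla_ef_t\rangle\,dt\Big|&\le C\av{G^2}^{1/2}+CN^{-1}\sup|G|,\label{CS}\\
|\av{G\circ T_\gamma}-\av G|&\le CN^{-1}|\gamma|\sup|G|.\label{word}
\end{align}
Moreover $\av{\one_{\{\xi(z)=0\}}}\to0$ for each fixed $z\ne0$.
\end{lem}

\begin{proof}
\textbf{Step 1.} We use the Donsker-Varadhan argument. Let $\chi_t=\sqrt{f_t/\mathfrak g}+\eps$ and $V_t=-\mathcal L^0\chi_t/\chi_t$. The symmetric operator $\mathcal L^0+V_t$ annihilates a positive function, so it is nonpositive. The Feynman-Kac formula gives $\mathbb E^0_N\exp\int_0^TV_t(\sigma_t)\,dt\le1$. By Jensen's inequality and \eqref{gir},
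$$\exp\Big(\frac12\tilde{\mathbb E}\int_0^TV_t\,dt\Big)\le N\,\mathbb E_N\exp\Big(\frac12\int_0^TV_t\,dt\Big)\le Ne^{CN^d}.$$
Now $\tilde{\mathbb E}V_t$ is the Dirichlet form of the pair $f_t/(\mathfrak g\chi_t)$, $\chi_t$. Both are increasing functions of $f_t/\mathfrak g$, so all its terms are nonnegative. Letting $\eps\to0$, Fatou's lemma yields
$$\sum_e\int_0^T\Big\langle\Big(e^{\nabla_eH_K/4}\sqrt{f_t}\circ T_e-e^{-\nabla_eH_K/4}\sqrt{f_t}\Big)^2\Big\rangle dt\le CN^{-2}.$$
Expand the square and change variables by $T_e$. The left side becomes
$$\sum_e\int_0^T\langle(\nabla_e\sqrt{f_t})^2\rangle\,dt+2\sum_e\av{e^{-\nabla_eH_K/2}-1}.$$
By \textbf{(H3)}, $\kappa^2=o(N)$, so $|\nabla_eH_K|\le C\kappa/N\le1$ for large $N$. Hence
\begin{equation}\label{expand}
\sum_e\int_0^T\langle(\nabla_e\sqrt{f_t})^2\rangle\,dt+\sum_e\av{-\nabla_eH_K+\tfrac18(\nabla_eH_K)^2}\le CN^{-2}.
\end{equation}

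\textbf{Step 2.} We bound the linear term from below. Let
$$I_e(X)=\frac\kappa n\sum_{Y\ne X,\ \sigma(Y)=0}\Big[K\Big(\frac{X+e-Y}N\Big)-K\Big(\frac{X-Y}N\Big)\Big].$$
If $X+e$ is occupied, then $\nabla_eH_K=I_e(X)=N^{-1}e\cdot\mathbf P_N+O(\kappa N^{-2})$. If $X+e$ is vacant, then $\nabla_eH_K=0$, while
$$I_e(X)+I_{-e}(X+e)=\frac{2\kappa}n\big(K(0)-K(e/N)\big)=O(N^{-2}),$$
since $\kappa\le n$. Taylor's formula now gives
$$-\frac{N^2}n\sum_{X,e}\nabla_eH_K=-\kappa\iint\Delta K(x-y)\,dv^\sigma dv^\sigma+O(1)=4\pi^2\kappa D+O(1).$$
So \eqref{expand} bounds the first two terms of \eqref{fisher}. It also bounds $\av{(e\cdot\mathbf P_N)^2\one_{\{\xi(e)\ne0\}}}$.

\textbf{Step 3.} Inequality \eqref{CS} follows from $\nabla_ef=2\sqrt f\,\nabla_e\sqrt f+(\nabla_e\sqrt f)^2$. It implies $\int_0^T\langle|\nabla_ef_t|\rangle\,dt\le C/N$, and hence \eqref{word}.

By Lemma \ref{cycle}, a closed word of length at most $C\eps N$ carries the content of $X+z$ to any other site different from $X$ in the cube of radius $\eps N$ around $X$. This cube contains at most $n$ vacancies. Averaging over the target site, we get
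$$\av{\one_{\{\xi(z)=0\}}}\le C\eps+Cn(\eps N)^{-d}.$$
This proves the last assertion. In case (R), the choice $\eps=\kappa^{-2}$ gives the bound $C\kappa^{-2}$. Since $|\mathbf P_N|\le C\kappa$, we can drop the indicator at the end of Step 2, and \eqref{fisher} follows.
\end{proof}

\subsection{Local equilibrium and the pressure}

Let $v$ be the limit measure defined by $\av{\zeta(t,X/N)}\to\int\zeta\,dv$. A superscript $\eps$ denotes the spatial average over a cube of macroscopic radius $\eps$. By \eqref{word}, $v-v^\eps$ has total variation at most $C\eps$. So $v$ has a density, again called $v$, and $\int v\,dx=1$ for almost every $t$. In case (R), the bound on $\kappa\av D$ shows that $v=1$.

An \emph{observable} is a continuous function $\Phi(t,x,\xi)$ which depends on finitely many values of $\xi$. On the lattice it is evaluated at $x=X/N$ and $\xi=\tau_X\sigma$.

\begin{lem}\label{LE}
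There is a vector field $\mathbf P\in L^2(v\,dx\,dt)$ such that, for every observable $\Phi$,
$$\av\Phi\to\int_{Q_T}v\,\E_{\ph(t,x)}\Phi,\qquad\av{\mathbf P_N\Phi}\to\int_{Q_T}v\,\mathbf P\,\E_{\ph(t,x)}\Phi .$$
Moreover $\limsup_N\av{(\bar\sigma_e-\ph^\eps(t,X/N))^2}\le C\eps$.
\end{lem}

\begin{proof}
The second limit with $\Phi=\zeta(t,x)$ defines $\mathbf P$, which is square integrable by \eqref{fisher}. By the last assertion of Lemma \ref{apriori}, it suffices to consider $\Phi=\zeta\prod_{i=1}^k\xi(z_i)$ with distinct $z_i\ne0$.

Let $G$ be $1$, or a component of $\mathbf P_N$ truncated at height $R\ge1$. The truncation costs at most $C/R$. Choose $y_i,y_i'$ independently and uniformly in the centered cube of radius $\eps N$. With probability $1-o(1)$, the $3k$ sites $z_i,y_i,y_i'$ are distinct and nonzero. By Lemma \ref{cycle}, a closed word of length at most $C\eps N$ permutes each triple cyclically and carries the content of $z_i$ to $y_i$. This word leaves the set of vacancies, and hence $G$, unchanged unless one of the $3k$ sites is vacant. That event has weight $o(1)$. Apply \eqref{word} and average over the random sites:
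$$\Big|\av{G\zeta\,\big(\textstyle\prod_i\xi(z_i)-\sigma^\eps(X)^k\big)}\Big|\le CR\eps+o(1).$$
On $\mathcal A_N$, the difference $\sigma_t^\eps(X)-\ph^\eps(t,X/N)$ tends to zero uniformly. Let $N\to\infty$, then $\eps\to0$, and then $R\to\infty$. This proves both limits.

For $G=\zeta=1$ and $k=2$, vacant sites cause no error, so the displayed estimate is uniform over distinct nonzero $z_1,z_2$ in the cube. Expanding $(\bar\sigma_e-\sigma^\eps(X))^2$ into products of two spins gives the last assertion.
\end{proof}

\begin{lem}\label{pressure}
In case (R), $\mathbf P=-\nabla p$ for some $p\in L^2(0,T;H^1(\T^d))$.
\end{lem}

\begin{proof}
Write $\hat v$ for $\hat v^\sigma$, and put $D_0=\sum_k\hat K(k)|\hat v(k)|^2\le D$. For $q\in\Z^d$ let
$$\mathbf S_q=\frac1n\sum_Xe^{-2\pi iq\cdot X/N}\,\mathbf P_N=2\pi i\kappa\sum_kk\hat K(k)\,\hat v(k)\,\hat v(q-k).$$
For $k\ne0,q$ we have
$|k\hat K(k)+(q-k)\hat K(q-k)|\le C_q\big(\hat K(k)\hat K(q-k)\big)^{1/2}$.
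Symmetrizing in $k$ and $q-k$, we find $\mathbf S_0=\mathbf 0$ and
\begin{equation}\label{comm}
|\mathbf S_q-2\pi i\kappa\,q\hat K(q)\hat v(q)|\le C_q\,\kappa D_0 .
\end{equation}
We regard these quantities as functions of time and of the conditioned path. By \eqref{fisher}, $\mathbf S_q$ is bounded in $L^2$ and $\kappa D$ is bounded in $L^1$. Hence $\kappa\hat v(q)$ is bounded in $L^1$ for each $q\ne0$. As $\kappa\to\infty$, it follows that $\kappa|\hat v(q)|^2\to0$ in measure. The modes $|k|>R$ contribute at most $R^{-2}\kappa D$ to $\kappa D_0$. Therefore $\kappa D_0\to0$ in measure.

By \eqref{comm}, the component of $\mathbf S_q$ orthogonal to $q$ tends to zero in measure. Being bounded in $L^2$, it tends to zero in $L^1$. So the $q$-th Fourier coefficient of $\mathbf P(t)$ is a multiple of $q$, for every $q$ and almost every $t$.
\end{proof}

\subsection{Identification of the currents}\label{ss:ident}

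\textbf{Step 1: the limiting form.} By \eqref{CS}, Lemma \ref{LE} and the Riesz theorem, there are functions $\omega_e(t,x,\xi)$ with $\int_{Q_T}v\,(\omega,\omega)_\ph<\infty$ such that
\begin{equation}\label{twoscale}
N\int_0^T\langle\Phi\,(f_t\circ T_\gamma-f_t)\rangle\,dt\to\int_{Q_T}v\,\E_\ph[\Phi\,\omega_\gamma]
\end{equation}
for every observable $\Phi$ and every word of length one. For a longer word, write $f\circ T_\gamma-f$ as a telescopic sum and change variables in each term. This shifts $X/N$ by $O(1/N)$, which is harmless by \eqref{CS}. So \eqref{twoscale} holds for all words.

Let $\gamma$ be closed. Take $\Phi$ supported on a pattern of spins, on the sites visited by $\gamma$, which $\gamma$ leaves unchanged. Then the left side of \eqref{twoscale} vanishes. There are countably many words and patterns, so $\omega(t,x,\cdot)$ is closed for $v$-almost every $(t,x)$. By Theorem \ref{closed},
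$$\omega(t,x,\cdot)\in a^{\lambda(t,x)}+\mathcal E_{\ph(t,x)}.$$
The functions $\rho_s\lambda_s$ are measurable by \eqref{periods}, and $\int_{Q_T}v\sum_s\rho_s|\lambda_s|^2<\infty$ by \eqref{coerc}.

Use \eqref{twoscale} with $\gamma=(e)$, $\Phi=\zeta$, and then with $\gamma=\gamma_e$, $\Phi=\zeta\one_{\{\xi(-e)=s\}}$, where $\zeta$ is smooth. The indicator is invariant under $T_{\gamma_e}$. After a change of variables, the two left sides therefore converge to $-\int v\,e\cdot\nabla\zeta$ and to $-\int v\rho_s\,e\cdot\nabla\zeta$. Comparing with \eqref{periods}, we obtain
\begin{equation}\label{grad}
\nabla v=v\bar\lambda,\qquad\nabla(v\rho_s)=v\rho_s(2\bar\lambda-\lambda_s).
\end{equation}

\textbf{Step 2: sums over jumps.} Let $\theta^N_e(t,\sigma,X)$ satisfy $\theta^N_{-e}\circ T_e=-\theta_e^N$, and suppose that $\theta^N_e-\theta_e\to0$ uniformly for some observables $\theta_e$. Let $S^N$ be $N^{-d-1}$ times the sum of $\theta^N_e$ over all the moves made up to time $T$. We claim that
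\begin{equation}\label{jumps}
\tilde{\mathbb E}S^N\to-\int_{Q_T}\frac v{\eta(\ph)}\,(\omega+a^y,\theta)_\ph,\qquad y_s=s\gv+\mathbf P .
\end{equation}

Under $\mathbb P_N$, the difference between $S^N$ and its compensator has second moment $O(N^{-d})$. Its expectation given $\mathcal A_N$ is thus $O(N^{(1-d)/2})$. Hence
$$\tilde{\mathbb E}S^N=N\sum_e\av{c_e\theta_e^N}+\sum_e\av{c_e\,N(r_e-1)\,\theta^N_e}+o(1).$$
By antisymmetry, the first sum equals $-\frac N2\sum_e\int_0^T\langle c_e\theta^N_e\,\nabla_ef_t\rangle\,dt$. For the second, observe that on $\mathcal A_N$, if $\xi(e)\neq0$,
$$N(r_e-1)=-\tfrac12\,e\cdot\big(\xi(e)\,\gv(t,X/N)+\mathbf P_N\big)+o(1)$$
uniformly, because $\kappa^2=o(N)$. The event $\xi(e)=0$ is negligible by Lemma \ref{apriori}.

In both sums replace $\eta(\bar\sigma_e)$ by $\eta(\ph^\eps(t,X/N))$. By \eqref{fisher}, \eqref{CS} and Lemma \ref{LE}, the error is at most $C\sqrt\eps+o(1)$. Now apply \eqref{twoscale} to the first sum and Lemma \ref{LE} to the second, and let $\eps\to0$. This proves \eqref{jumps}.

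\medskip
\textbf{Step 3: the constitutive law.} For $h$ local and $\zeta$ smooth, take
$$\theta^N_e=\nabla_e\sum_x\zeta(t,x/N)\,h(\tau_x\sigma),\qquad\theta=\zeta\,dh .$$
The sum over $x$ and its time derivative are $O(N^d)$. So $S^N$ telescopes to $O(1/N)$, and the right side of \eqref{jumps} vanishes. Local functions have a countable basis. Hence $\omega+a^y$ is orthogonal to $\mathcal E_\ph$ at $v$-almost every point, that is, $\omega+a^y=\hat a^{\lambda+y}$.

Next take $\theta_e^N=-\one_{\{\xi(e)=s\}}\,e\cdot\zv(t,(X+e/2)/N)$, for which $S^N=W^N_s(\zv)$. By \eqref{jumps} and \eqref{defL},
\begin{equation}\label{flux}
\tilde{\mathbb E}W^N_s(\zv)\to\int_{Q_T}\jj_s\cdot\zv,\qquad
\jj_s=\frac v{\eta(\ph)}\sum_{s'}L_{ss'}(\ph)(\lambda_{s'}+s'\gv+\mathbf P).
\end{equation}
Finally take $\theta^N_e=N\nabla_e\sum_x\zeta(t,x/N)\one_{\{\sigma(x)=s\}}$, with $\zeta$ smooth and vanishing at $t=0$ and $t=T$. This has the same limit $\theta$ as the previous choice with $\zv=\nabla\zeta$. Now $S^N$ telescopes to $-\int_{Q_T}\rho_s\partial_t\zeta+o(1)$. Hence $\partial_t\rho_s+\dv\jj_s=0$.

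\medskip
\textbf{Step 4: conclusion.} In case (R) we have $v=1$, so \eqref{grad} gives $\rho_s\lambda_s=-\nabla\rho_s$, and $\mathbf P=-\nabla p$ by Lemma \ref{pressure}.

In case (F) we have $\mathbf P=\mathbf 0$. We show in Subsection \ref{app:v} that $c\le v\le C$. With $p=-\log v$, \eqref{grad} then gives $\rho_s\lambda_s=-\rho_s\nabla p-\nabla\rho_s$.

In both cases $\ph,p\in L^2(0,T;H^1)$, and \eqref{flux} becomes \eqref{limit}. In particular $\ph_t\in L^2(0,T;H^{-1})$, so $\ph\in C([0,T];L^2)$. Proposition \ref{key} is proved. \qed

\subsection{Proof of Theorem \ref{main}}

Let $\mathcal B_N$ be events whose probabilities are bounded away from zero along a subsequence. By Lemma \ref{tight}, the laws of $(\ph^{\sigma_t})_t$ given $\mathcal B_N$ have a limit point. Pick a path $\ph$ in its support. Every uniform neighborhood of $\ph$ has conditional probability bounded away from zero for large $N$. So, if $\delta_N\to0$ slowly enough, the events
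$$\mathcal A_N=\mathcal B_N\cap\{\textstyle\sup_t\operatorname{dist}(\ph^{\sigma_t},\ph(t))\le\delta_N\}$$
satisfy the assumptions of Proposition \ref{key}.

Taking for $\mathcal B_N$ the whole space, we obtain a weak solution $[\ph^*,p^*]$, with fluxes $\jj_s^*$. It is unique by Theorem \ref{unique} below. Suppose that one of the two convergences fails. Then, for some $\eps>0$, we can take for $\mathcal B_N$ one of the events
$$\{\textstyle\sup_t\operatorname{dist}(\ph^{\sigma_t},\ph^*(t))>\eps\},\qquad
\big\{\pm\big(W_s^N(\zv)-\int_{Q_T}\jj_s^*\cdot\zv\big)>\eps\big\}.$$
Proposition \ref{key} then produces a weak solution with a different concentration or a different flux. This contradicts uniqueness. \qed

\section{Uniqueness of weak solutions}\label{sec:uni}

\begin{thm}\label{unique}
Under \textbf{(H1)}, \textbf{(H2)} and the assumption on $\ph_0$ in \textbf{(H4)}, there is at most one weak solution.
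\end{thm}

We first rewrite \eqref{limit} in terms of a global pressure, as is customary for two-phase flow. Let $L_s=\sum_{s'}L_{ss'}$ and $L_0=L_++L_-$. Define
\begin{gather*}
A=\frac{L_0}\eta,\qquad b=\frac{L_+-L_-}{L_0},\qquad M=\frac{4\det L}{\eta L_0},\\
B'(\ph)=\frac{M(\ph)}{1-\ph^2},\qquad\Psi'=\frac1{2L_0}\Big(\frac{L_+}{\rho_+}-\frac{L_-}{\rho_-}\Big),\qquad B(0)=\Psi(0)=0 .
\end{gather*}
By Proposition \ref{propL}, the functions $A,b,M,\Psi$ are Lipschitz, $A\ge c$, and $c\le B'\le C$. With $\tilde p=p+\Psi(\ph)$ and $\uu=\jj_++\jj_-$, a direct computation turns \eqref{limit} into
\begin{equation}\label{red}
\begin{aligned}
&\uu=vA(\ph)\big(-\nabla\tilde p+b(\ph)\gv\big),\qquad\dv\uu=0,\\
&\ph_t+\dv\mathbf Z=\dv(v\nabla B(\ph)),\qquad\mathbf Z=b(\ph)\uu+vM(\ph)\gv .
\end{aligned}
\end{equation}
Following \cite{CFG}, we apply De Giorgi's theorem to the pressure. The next lemma transfers the resulting estimate to $\ph$.

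\begin{lem}\label{holder}
Let $\ph\in L^2(0,T;H^1)$ be a bounded solution of $\ph_t+\dv\mathbf Z=\dv(a\nabla\ph)$, with $c\le a\le C$. Assume that $\int_{B_R}|\mathbf Z(t)|^2\le CR^{d-2+2\alpha}$ for all balls and almost all $t$. Then, for some $\alpha'>0$ and almost all $t$,
$$|\ph(t,x)-\ph(t,y)|\le C\big(|x-y|/\sqrt t\big)^{\alpha'}.$$
If $\ph(0)$ is continuous, the functions $\ph(t,\cdot)$ have a common modulus of continuity.
\end{lem}

\begin{proof}
On a cylinder $(t-R^2,t)\times B_R$, solve the equation with zero data on the parabolic boundary. By the energy and Poincar\'e inequalities, the solution has $L^2$ mean at most $CR^\alpha$. Its difference with $\ph$ solves the homogeneous equation. By Proposition \ref{pde}, the mean oscillation of $\ph$ thus satisfies $O(\theta R)\le C\theta^\alpha O(R)+C_\theta R^\alpha$. Fix $\theta$ small, iterate from $R=c\sqrt t$, and apply Campanato's criterion. This gives the first assertion.

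Now replace $\ph(0)$ by a smooth function within $\eps$ of it. By the maximum principle, the solution of the linear equation changes by at most $\eps$. Extend the new solution to $-1<t<0$ by its initial value, with $a=1$ and $\mathbf Z$ equal to the gradient of that value. The first assertion then applies uniformly on $[0,T]$. Since $\eps$ is arbitrary, the second follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
Consider two solutions, and let $\delta$ denote the difference of corresponding quantities. Fix $r>d/\alpha$, and set $1/q=1/2+1/r$ and $1/q'=1/2-1/r$. We take $r$ so large that Proposition \ref{pde}(ii) holds for $q$ and $q'$. Let $\psi$ be the solution with mean zero of $-\Delta\psi=\delta\ph$. By interpolation,
\begin{equation}\label{GN}
\|\nabla\psi\|_{q'}\le C\|\nabla\psi\|_2^{1-d/r}\|\delta\ph\|_2^{d/r}.
\end{equation}
Note also that $\gv$ is bounded and that $\|\delta\gv\|_2\le C\|\delta\ph\|_2$.

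\medskip
\emph{Case (R).} Proposition \ref{pde}(i) applies to $\tilde p$, so Lemma \ref{holder} applies to $\ph$. On balls of radius $R=c\sqrt t$, the rescaled coefficient $A(\ph)$ therefore has a fixed modulus of continuity. Parts (i) and (iii) of Proposition \ref{pde} bound the $L^r$ mean of $\nabla\tilde p$ on such a ball by $CR^{\alpha-1}$. Covering the torus, we find for both solutions
$$1+\|\nabla\tilde p(t)\|_r\le\Theta(t):=Ct^{-(1-\alpha)/2}.$$
We have $\dv(A(\ph_1)\nabla\delta\tilde p)=\dv\big(\delta(Ab\gv)-\delta A\,\nabla\tilde p_2\big)$. Meyers' estimate and H\"older's inequality give
$$\|\nabla\delta\tilde p\|_q+\|\delta\mathbf Z\|_q\le C\Theta\|\delta\ph\|_2 .$$
Test the equation for $\delta\ph$ with $\psi$. By \eqref{GN} and Young's inequality,
$$\frac12\frac d{dt}\|\nabla\psi\|_2^2+c\|\delta\ph\|_2^2\le C\Theta\|\delta\ph\|_2\|\nabla\psi\|_{q'}\le\frac c2\|\delta\ph\|_2^2+C\Theta^{2r/(r-d)}\|\nabla\psi\|_2^2 .$$
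The last coefficient is integrable in time, because $r>d/\alpha$. Gronwall's lemma gives $\delta\ph=0$, and then $\delta p=0$.

\medskip
\emph{Case (F).} Put $w=e^{-\tilde p}=ve^{-\Psi(\ph)}$, $\tilde A=e^\Psi A$, $\tilde B'=e^\Psi B'$ and $\mathbf G=b(\ph)\gv$. Then $w$ is bounded above and away from zero, and
$$\uu=\tilde A(\ph)(\nabla w+w\mathbf G),\qquad\int we^{\Psi(\ph)}dx=1,\qquad v\nabla B(\ph)=w\nabla\tilde B(\ph).$$
Since $\ph_0$ is continuous, Proposition \ref{pde} and Lemma \ref{holder} show that $\ph(t,\cdot)$ has a fixed modulus of continuity and that $\|\nabla w(t)\|_r\le C$. We claim that
\begin{equation}\label{dw}
\|\delta w\|_2+\|\nabla\delta w\|_q\le C\|\delta\ph\|_2 .
\end{equation}

Indeed, $\dv\big(\tilde A_1(\nabla\delta w+\delta w\,\mathbf G_1)\big)=\dv\mathbf H$ with $\|\mathbf H\|_q\le C\|\delta\ph\|_2$. The normalization gives $|\int\delta w\,e^{\Psi(\ph_1)}|\le C\|\delta\ph\|_2$. For $\chi\in L^2$ with $\int\chi w_1=0$, consider the adjoint equation
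$$-\dv(\tilde A_1\nabla\zeta)+\tilde A_1\mathbf G_1\cdot\nabla\zeta=\chi .$$
Testing with $w_1\zeta$ and using $\dv\uu_1=0$, we get $\|\nabla\zeta\|_2\le C\|\chi\|_2$. In particular the adjoint kernel consists of the constants. By the Fredholm alternative, the kernel of the direct operator is spanned by $w_1$, and the adjoint equation is solvable. Meyers' estimate gives $\|\nabla\zeta\|_{q'}\le C\|\chi\|_2$. Hence
$$\Big|\int\delta w\,\chi\Big|=\Big|\int\mathbf H\cdot\nabla\zeta\Big|\le C\|\delta\ph\|_2\|\chi\|_2 .$$
The choice $\chi=\delta w-e^{\Psi(\ph_1)}\int w_1\delta w$ bounds $\|\delta w\|_2$. One more use of Meyers' estimate proves \eqref{dw}.

Testing the equation for $\delta\ph$ with $\psi$, we obtain
$$\frac12\frac d{dt}\|\nabla\psi\|_2^2+\int w_2\,\delta\tilde B\,\delta\ph=\int\big(\delta\mathbf Z+\delta\tilde B\,\nabla w_2-\delta w\,\nabla\tilde B(\ph_1)\big)\cdot\nabla\psi .$$
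The first two terms on the right are at most $C\|\delta\ph\|_2\|\nabla\psi\|_{q'}$. For the third, split $\tilde B(\ph_1)$ into a function with gradient bounded by $C_\eps$ and a remainder bounded by $\eps$. Integrate the remainder by parts. By \eqref{dw}, the third term is at most $C\eps\|\delta\ph\|_2^2+C_\eps\|\delta\ph\|_2\|\nabla\psi\|_{q'}$. Fix $\eps$ small, and conclude by \eqref{GN} and Gronwall's lemma as before.
\end{proof}

\section{Concluding remarks}\label{sec:rem}

The particle system ties the mobility to the viscosity through \eqref{mob}, a relation of Stokes-Einstein type. Such pairs $\eta,m$ satisfy the structural assumptions of \cite{CFG}. However, the model case of that paper, $m(s)=1-s^2$ with a nonconstant linear viscosity, does not arise from the dynamics \eqref{rates}. We obtain either the factor $1/\eta$ in the mobility or the cross term in \eqref{cross}.

We have not treated domains with boundary, singular kernels $J$, or rates of convergence. In case (F), the continuity of $\ph_0$ is used only for uniqueness. Without it, our proof still shows that every limit point is carried by weak solutions. Our results say nothing about the local Cahn-Hilliard-Hele-Shaw system, which would require the range of $J$ to shrink with $N$.

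\section{Appendix: two auxiliary results}

\subsection{The correlation factor}\label{app:f}

Let $\nu_\pm=1$ and $|\ph|<1$. For each position of the hole, expand a local function in products of the centered spins $\sigma(z)-\ph$. Moves only permute spins, so $d$ preserves the degree. Forms of different degrees are orthogonal. We have
$$a^\lambda_e=\bar\lambda\cdot e+\tfrac12(\xi(e)-\ph)(\lambda_+-\lambda_-)\cdot e .$$
The part of degree zero is orthogonal to $\mathcal E_\ph$ by \eqref{periods}. The forms $dh$ of degree one are exactly the increments of $\sum_{z\ne0}\chi(z)(\xi(z)-\ph)$ under $T_e$, with $\chi$ finitely supported. Therefore
$$(\hat a^\lambda,\hat a^\lambda)_\ph=|\bar\lambda|^2+\mathfrak f\,\rho_+\rho_-|\lambda_+-\lambda_-|^2,$$
where
$$\mathfrak f=\inf_\chi\Big\{\sum_{i=1}^d\big(\delta_{1i}+\chi(-e_i)-\chi(e_i)\big)^2+\sum_{\{z,z'\}}(\chi(z)-\chi(z'))^2\Big\}.$$
The last sum runs over the bonds of $\Z^d\setminus\{0\}$.

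By convexity we may take $\chi$ odd in $z_1$ and even in the other coordinates. Put $\chi(0)=0$ and $t=\chi(e_1)-\chi(-e_1)$. The bonds at the origin carry the energy $t^2/2$. For given $t$, the infimum of the energy on the whole lattice is $t^2/R_d$. Hence
$$\mathfrak f=\min_t\Big\{(1-t)^2+t^2\Big(\frac1{R_d}-\frac12\Big)\Big\}=\frac{2-R_d}{2+R_d}=\mathfrak f_d .$$
The case $\ph=\pm1$ follows by continuity. For $d=2$, the classical value $R_2=2-4/\pi$ gives $\mathfrak f_2=1/(\pi-1)$.

\subsection{Bounds on the vacancy density}\label{app:v}

We prove that $c\le v\le C$ in case (F). We use only \eqref{grad}, \eqref{flux}, the bound $\int v\sum_s\rho_s|\lambda_s|^2\,dx<\infty$, and $\dv\uu=0$ for $\uu=\jj_++\jj_-$. These hold at almost every time, and we fix such a time.

Let $w=ve^{-\Psi(\ph)}$, with $\Psi$, $\tilde A$ and $\mathbf G$ as in Section \ref{sec:uni}. By \eqref{grad}, both $v$ and $v\ph$ belong to $W^{1,1}$, and
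$$\nabla(v\ph)-\ph\nabla v=-2v\rho_+\rho_-(\lambda_+-\lambda_-).$$
Differentiate $(v+\delta)\exp(-\Psi(v\ph/(v+\delta)))$ and let $\delta\to0$. This gives $\nabla w=w\sum_sL_s\lambda_s/L_0$. Hence $z=\sqrt w\in H^1$, and $\uu=\tilde Az(2\nabla z+z\mathbf G)$.

We do not yet know that $\uu\in L^2$, so nonlinear test functions need a justification. We use a device of Cattiaux and Fradon \cite{CF}. Let $z_\eps$ be the convolution of $z$ with the probability density proportional to $e^{-|x|/\eps}$. Then $|\nabla z_\eps|\le z_\eps/\eps$ and $z_\eps\to z$ in $H^1$. Since the kernel is even, $\|z-z_\eps\|_2=o(\eps)$. For $\chi\in C_c([0,\infty))$ it follows that $z\chi(z_\eps)\nabla z_\eps\to z\chi(z)\nabla z$ in $L^2$.

Test $\dv\uu=0$ with a primitive of $\chi$ evaluated at $z_\eps$, and let $\eps\to0$. For $\chi\ge0$ we obtain
$$\int z\chi(z)|\nabla z|^2\le C\int z^3\chi(z).$$
By monotone convergence, $\int z^{k-2}|\nabla z|^2\le C\int z^k$ for every $k\ge2$. Finitely many applications of the Sobolev inequality give $z\in L^4$, and then $w\in H^1$.

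Proposition \ref{pde}(iv) now applies to $w$. Since $\int v\,dx=1$ and $\Psi$ is bounded, we conclude that $c\le v\le C$, with constants independent of time.

\end{document}
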